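\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\co}{\mathfrak{o}}
\newcommand{\m}{\mathfrak m}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cha}{\check\alpha}
\newcommand{\PX}{P_{\m_X/\m_X^2}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sf}{Sf}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

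\begin{document}
\title[Sharp bounds and universality for the embedding dimension]
{The topological nature of the embedding dimension of weighted homogeneous
surface singularities: sharp bounds and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05, 32S25; Secondary 14J17, 14N20}
\keywords{Weighted homogeneous singularities, embedding dimension, Seifert
invariants, fundamental genus, numerical semigroups, universality}

\begin{abstract}
We study when the degrees of the minimal generators of a normal weighted
homogeneous surface singularity with rational homology sphere link are determined
by its Seifert invariants. We prove this, with one explicit formula, under each of
four conditions, which together contain those of N\'emethi and Okuma. One of them
is that the fundamental genus is at most three. All four bounds are sharp. For
arbitrary graphs we prove a universality theorem: every affine variety over $\Q$
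appears, up to a smooth surjection, as the locus where the embedding dimension
jumps. Deciding whether the embedding dimension is topological is therefore at
least as hard as deciding whether a system of polynomial equations has no solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,o)$ be a complex normal weighted homogeneous surface singularity, $G_X$
its graded coordinate ring and $\m_X$ the homogeneous maximal ideal. A minimal
homogeneous generating set of $G_X$ has $Q(l):=\dim(\m_X/\m_X^2)_l$ elements of
degree $l$. We collect these numbers in the polynomial
$$\PX(t)=\sum_{l\ge1}Q(l)\,t^l,$$
whose value at $t=1$ is the embedding dimension $e.d.(X,o)$.

Throughout, the link is a rational homology sphere, and the minimal good
resolution graph is star--shaped with $\nu\ge3$ legs and Seifert invariants
$(b_0,(\alpha_i,\omega_i)_{i=1}^\nu)$. We put
$$e=-b_0+\sum_i\omega_i/\alpha_i<0,\qquad \alpha=\lcm_i\alpha_i,\qquad
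\cha_i=\lcm_{j\ne i}\alpha_j,\qquad \co=|e|\alpha .$$
The singularity depends on the graph and on $\nu$ distinct points of the central
curve $E_0\cong\P^1$, that is, on a point of the moduli space $\cM_{0,\nu}$. An
invariant is called \emph{topological} for a given graph if it is constant on
$\cM_{0,\nu}$.

The Hilbert series of $G_X$ is always topological \cite{Pi}. N\'emethi and Okuma
\cite{NO} showed by an example that $\PX$ need not be. They proved that it is
topological if $\co\le\min_i\alpha/\cha_i$, if $\nu\le5$, or if the graph is
rational or numerically Gorenstein elliptic; the last cases rest on
\cite{Ar,La,Ne1}. They also extended the explicit formulae of Wagreich and VanDyke
to all graphs with $b_0\ge\nu$ and to all rings of automorphic forms of genus
zero. O'Dorney \cite{OD} proved the case $\nu\le 5$ in every characteristic, and
showed that $Q(l)$ is topological for $l\ge(2\nu-2)/|e|$.

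The problem left by \cite{NO} is to locate the boundary between the two kinds of
graphs. Our first result enlarges each of the known families up to a sharp bound.
Let $Z$ be the fundamental cycle, $m$ its coefficient at $E_0$, and $p_f=p_a(Z)$
the fundamental genus. Rational and elliptic graphs are those with $p_f=0$ and
$p_f=1$ respectively, while $b_0\ge\nu$ means $m=1$. Let $\nu^*$ be the number of
legs, where each pair $(\alpha_i,\omega_i)$ is counted at most twice.

\begin{thmone}
The polynomial $\PX(t)$ is topological in each of the following cases:
\begin{itemize}
\item[(A)] $\co<2\max_i\alpha/\cha_i$ \ (Theorem \ref{th:A});
\item[(B)] $\nu^*\le5$ \ (Theorem \ref{th:B});
\item[(C)] $p_f\le3$ \ (Theorem \ref{th:C});
\item[(D)] $m\le3$ \ (Theorem \ref{th:D}).
\end{itemize}
In all these cases $Q(l)$ equals the number $Q_0(l)$ computed from the Seifert
invariants in \eqref{eq:Q0}.

The four bounds are sharp. There are graphs with non--topological embedding
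dimension which have, respectively, $\co=2\max_i\alpha/\cha_i$, \ $\nu^*=\nu=6$, \
$p_f=p_g=4$, and $m=4$ (see \ref{ss:ex}).
\end{thmone}

In particular, (C) covers all elliptic graphs, Gorenstein or not, and all graphs
with geometric genus $p_g\le3$. In the wider ranges $\co<3\max_i\alpha/\cha_i$ and
$m\le 4$ we obtain necessary and sufficient conditions (Corollary \ref{cor:iff}).

One would like to have such a condition for every graph. Our second result shows
that it would have to decide the solvability of arbitrary polynomial systems.

\begin{thmtwo}
Let $Y$ be the (reduced, possibly empty) complex affine variety defined by
finitely many polynomials with integer coefficients. There are Seifert invariants,
an integer $N$ and a closed subset $\Delta\subsetneq\cM_{0,\nu}$ such that:
\begin{enumerate}
\item $e.d.(X,o)=N+1$ on $\Delta$, and $e.d.(X,o)=N$ outside $\Delta$;
\item for some $k$, the reduced variety $\Delta$ is isomorphic to a Zariski open
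subset of $Y\times\C^k$ which projects onto $Y$.
\end{enumerate}
Thus $\PX(t)$ is topological if and only if $Y=\emptyset$. The Seifert invariants,
written in binary, can be computed from the polynomials in polynomial time.
\end{thmtwo}

Boolean satisfiability is expressed by polynomial equations. Hence it is
coNP--hard to recognize the Seifert invariants with topological embedding
dimension, and no complete criterion can be checked in polynomial time unless
$\mathrm P=\mathrm{NP}$.

We start from the description of $\m_X^2$ in \cite[\S4]{NO}, and from O'Dorney's
observation \cite[\S6]{OD} that two of its summands can often be merged into one.
The main new point in Theorem 1 is that every failure of merging produces a degree
with non--zero $H^1$, and that the fundamental cycle controls these degrees.
Theorem 2 combines a von Staudt construction, of the kind used in Mn\"ev's theorem
\cite{Mn,LV}, with a realization theorem. The latter places a prescribed linear
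algebra problem in one degree of $G_X$ and keeps all the other degrees topological.

\section{Preliminaries}

\subsection{Seifert invariants and slopes}\label{ss:slopes}
Choose rational numbers $\theta_i\equiv-\omega_i/\alpha_i\pmod\Z$ with
$\sum_i\theta_i=|e|$; we call them the \emph{slopes} of the legs. If
$P_1,\dots,P_\nu\in\P^1$ are the points where the legs meet $E_0$, then by
Pinkham's theorem \cite[\S5]{Pi}
\begin{equation}\label{eq:Pi}
(G_X)_d=H^0\Big(\P^1,\mathcal O\big(\textstyle\sum_i\fl{d\theta_i}P_i\big)\Big).
\end{equation}
Conversely, any $\nu\ge3$ non--integral rational numbers with positive sum, together
with any $\nu$ distinct points, define a singularity of our type by \eqref{eq:Pi}.
It has $b_0=\sum_i\lceil\theta_i\rceil$ and
$\omega_i/\alpha_i=\lceil\theta_i\rceil-\theta_i$. In examples we write
$\Sf=(b_0,(\alpha_i)_i,(\omega_i)_i)$.

For every $d\in\Z$ set
$$x_i(d)=d\theta_i-\fl{d\theta_i}\in[0,1),\qquad
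s_d=\sum_i\fl{d\theta_i}=d|e|-\sum_ix_i(d).$$
The following identity holds for all $d,d'\in\Z$:
\begin{equation}\label{eq:diff}
s_{d-d'}=s_d-s_{d'}-\#\{i\mid x_i(d)<x_i(d')\}.
\end{equation}
In particular $s_{d+d'}\ge s_d+s_{d'}$.

\subsection{The semigroup and the fundamental cycle}
Put
$$\cS=\{d\ge0\mid s_d\ge0\},\qquad W=\{d>0\mid s_d\le-2\}.$$
Then $\cS$ is the semigroup of degrees of $G_X$, cf. \cite{LN}, and $W$ consists of
the positive degrees in which the line bundle of \eqref{eq:Pi} has non--zero $H^1$.
By \cite{Pi}, $p_g=\sum_{d\in W}(-1-s_d)$.

For $d\ge0$ let $Z_d$ be the smallest cycle which has coefficient $d$ at $E_0$ and
meets all the other exceptional curves non--positively. By
\cite[\S\S7, 9, 11]{Ne2} these cycles increase with $d$, and they satisfy
$Z_d\cdot E_0=-s_d$ and $\chi(Z_{d+1})-\chi(Z_d)=1+s_d$. Since $Z$ is the first
non--zero one with $Z_d\cdot E_0\le 0$, and $p_f=1-\chi(Z)$, we get the known
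formulae (cf. also \cite{To})
\begin{equation}\label{eq:pf}
m=\min(\cS\setminus\{0\}),\qquad p_f=\sum_{0<d<m}(-1-s_d).
\end{equation}

\begin{lemma}\label{l:rho}
Let $\rho$ be the number of residue classes modulo $m$ which meet $W$. Then $W$
contains no multiple of $m$, and $\rho\le\min(m-1,p_f)$. If $\rho=p_f$, then
$s_d\ge-2$ for all $d\ge0$.
\end{lemma}

\begin{proof}
We have $s_0=0$ and $s_{d+m}\ge s_d$. So a class which meets $W$ does so in the
open interval $(0,m)$. All the terms of the sum in \eqref{eq:pf} are
non--negative, and exactly $\rho$ of them are positive. If $\rho=p_f$, none of them
exceeds $1$.
\end{proof}

\section{The blocks of $\m_X^2$}

\subsection{The formula}\label{ss:blocks}
Fix $l\ge1$ with $s:=s_l\ge0$; in the remaining degrees $G_X$ vanishes and we set
$Q_0(l)=0$. Define
$$\Lambda_l=\{j\mid 0<j<l,\ \ j\in\cS,\ \ l-j\in\cS\},\qquad
A_j=\{i\mid x_i(j)>x_i(l)\}\quad(j\in\Z).$$
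The number $x_i(j)+x_i(l-j)-x_i(l)$ is $1$ for $i\in A_j$ and $0$ otherwise. Hence
\begin{equation}\label{eq:A}
A_j=A_{l-j},\qquad |A_j|=s-s_j-s_{l-j}.
\end{equation}

Let $\ell_i\in\C[\xi,\eta]$ be a linear form with zero $P_i$. For
$A\subset\{1,\dots,\nu\}$ put $f_A=\prod_{i\in A}\ell_i$, and let $V(A)$ be the
space of multiples of $f_A$ in $V=\C[\xi,\eta]_s$. Its dimension is
$\max(0,s+1-|A|)$. By \eqref{eq:Pi},
$(G_X)_d=\prod_i\ell_i^{-\fl{d\theta_i}}\cdot\C[\xi,\eta]_{s_d}$. This identifies
$(G_X)_l$ with $V$, and $(G_X)_j(G_X)_{l-j}$ with $V(A_j)$ for $j\in\Lambda_l$.
Therefore, as in \cite[\S4]{NO},
\begin{equation}\label{eq:Q}
Q(l)=s+1-\dim\sum_{j\in\Lambda_l}V(A_j).
\end{equation}
So every $Q(l)$ is upper semicontinuous on the irreducible variety $\cM_{0,\nu}$.
Consequently $\PX$ is topological if and only if $e.d.(X,o)$ is.

Since $V(A)\cap V(B)=V(A\cup B)$, counting dimensions gives the alternative used in
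\cite[\S6]{OD}:
\begin{equation}\label{eq:merge}
\begin{aligned}
V(A)+V(B)&=V(A\cap B)&&\text{if }|A\cup B|\le s+1,\\
V(A)\cap V(B)&=0&&\text{if }|A\cup B|\ge s+2.
\end{aligned}
\end{equation}

\begin{definition}
Attach to each non--empty subset of $\Lambda_l$ the intersection of the sets $A_j$
over its elements $j$. Start with the partition of $\Lambda_l$ into points. As long
as two parts have attached sets $B,B'$ with $|B\cup B'|\le s+1$, unite these parts.
The final parts are the \emph{blocks} of degree $l$. We denote their number by
$r=r_l$ and their attached sets by $B_1,\dots,B_r$. (If $\Lambda_l=\emptyset$, as
happens when $s_l<0$, then $r_l=0$.)
\end{definition}

By induction on the steps, a partition in which no two parts can be united is
coarser than every partition met in this process. So the blocks do not depend on
the order of the steps; they depend only on the Seifert invariants. By
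\eqref{eq:A}, $j$ and $l-j$ lie in the same block, and
\begin{equation}\label{eq:B}
|B_k|\le s,\qquad |B_k\cup B_{k'}|\ge s+2,\qquad |B_k\setminus B_{k'}|\ge2
\qquad(k\ne k').
\end{equation}
Define
\begin{equation}\label{eq:Q0}
Q_0(l)=s_l+1-\sum_{k=1}^{r_l}\big(s_l+1-|B_k|\big),
\end{equation}
and let $K_l$ be the kernel of the addition map $\bigoplus_kV(B_k)\to V$. From
\eqref{eq:Q} and \eqref{eq:merge} we obtain:

\begin{proposition}\label{p:formula}
$Q(l)=Q_0(l)+\dim K_l$. If $r_l\le2$, then $K_l=0$.
\end{proposition}

\subsection{Different blocks and the set $W$}

\begin{lemma}\label{l:sep}
Let $j<k$ belong to different blocks, with attached sets $B$ and $B'$. Then
\begin{align*}
s_j+s_{k-j}+s_{l-k}&=s-|A_k|-\#\{i\mid x_i(k)<x_i(j)\}\\
&\le s-|A_j\cup A_k|\ \le\ s-|B\cup B'|\ \le\ -2 .
\end{align*}
In particular $k-j\in W$, and $j\not\equiv k\pmod m$.
\end{lemma}

\begin{proof}
The equality follows from \eqref{eq:diff} and \eqref{eq:A}. If
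$i\in A_j\setminus A_k$, then $x_i(k)\le x_i(l)<x_i(j)$; this gives the first
inequality. The other two follow from $B\subset A_j$, $B'\subset A_k$ and
\eqref{eq:B}. For the last assertions use $s_j,s_{l-k}\ge0$ and Lemma \ref{l:rho}.
\end{proof}

\begin{example}
For a rational singularity $W=\emptyset$, so there is at most one block. Hence for
$0<l\in\cS$ one has $Q(l)=s_l+1$ if $\Lambda_l=\emptyset$, and
$Q(l)=|\bigcap_{j\in\Lambda_l}A_j|$ otherwise. For $b_0\ge\nu$ this was proved in
\cite[\S7]{NO}.
\end{example}

\section{Restrictions on $\co$ and on the legs}

\subsection{The order $\co$}

\begin{theorem}\label{th:A}
If $r_l\ge2$, then $2\le s_l\le\co\,\cha_i/\alpha$ for every $i$. Consequently, if
$\co<2\max_i\alpha/\cha_i$, then $r_l\le1$ and $Q(l)=Q_0(l)$ for all $l$.
\end{theorem}

\begin{proof}
If $r_l\ge2$, then $2\le|B_k|\le s$ for all $k$ by \eqref{eq:B}. Put $d=\cha_i$, so
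that $d|e|=\co\,\cha_i/\alpha$, and suppose that $s>d|e|$. Then $l>d$, because
$s\le l|e|$. Since $x_{i'}(d)=0$ for $i'\ne i$, we have $A_d\subset\{i\}$ and
$0\le s_d=\fl{d|e|}\le s-1$. Thus $s_{l-d}\ge0$ by \eqref{eq:A}, and
$d\in\Lambda_l$. The set attached to the block of $d$ has at most one element, a
contradiction.
\end{proof}

\subsection{Repeated legs}

\begin{theorem}\label{th:B}
If $\nu^*\le5$, then $r_l\le2$ and $Q(l)=Q_0(l)$ for all $l$.
\end{theorem}

\begin{proof}
Legs with the same pair $(\alpha_i,\omega_i)$ have the same function $x_i$. So each
$B_k$ is a union of full classes of equal legs. If $r_l\ge3$, the same is true for
the pairwise disjoint sets $B_1\setminus B_2$, $B_2\setminus B_3$ and
$B_3\setminus B_1$. By \eqref{eq:B} each of them contributes at least $2$ to
$\nu^*$.
\end{proof}

\section{Restrictions on the fundamental cycle}

In this section all congruences are modulo $m$.

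\subsection{The case $m\le3$}\label{ss:res}
Assume that $r_l\ge3$. Number the blocks so that their smallest elements satisfy
$j_1<j_2<\cdots$. These elements are at most $l/2$, so
$$j_1<j_2<j_3\le l-j_3<l-j_2<l-j_1 .$$
Put
$$a=j_2-j_1,\qquad b=j_3-j_2,\qquad b'=l-j_2-j_3,\qquad c=a+b+b'=l-j_1-j_2 .$$
By Lemma \ref{l:sep}, the six numbers $a,\ b,\ b',\ a+b,\ a+b',\ c$ lie in $W$. In
particular none of them is congruent to $0$.

\begin{lemma}\label{l:res}
Assume that $r_l\ge3$.
\begin{enumerate}
\item The numbers $b,\ a+b,\ c$ are pairwise incongruent, and so are
$b',\ a+b',\ c$. Hence $\rho\ge3$.
\item If $\rho=3$, one cannot find an integer $u$ and three elements $j$, taken from
three different blocks, such that $j-u\in W$ and $l-j-u\in W$ for each of them.
\item If $\rho=3$, then $r_l=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differences are among the six numbers above.

(2) The three numbers $j-u$ are pairwise incongruent by Lemma \ref{l:sep}, so they
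represent all the classes meeting $W$. The element $l-j$ is in the block of $j$,
hence it is incongruent to the two other chosen elements. Therefore $l-j\equiv j$.
So $2x\equiv l$ has three solutions in $\Z/m\Z$, which is impossible.

(3) Otherwise $u=j_1$ and $j_2,j_3,j_4$ contradict (2).
\end{proof}

Lemmas \ref{l:rho} and \ref{l:res} give the next result.

\begin{theorem}\label{th:D}
If $m\le3$ or $p_f\le2$, then $r_l\le2$ and $Q(l)=Q_0(l)$ for all $l$. If $m=4$,
then $r_l\le3$ for all $l$.
\end{theorem}

For instance, if all $\omega_i=1$, then $s_2=2b_0-\nu$. For such graphs the
condition $b_0\ge\nu/2$ is therefore sufficient.

\subsection{The case $p_f\le3$}

\begin{theorem}\label{th:C}
If $p_f\le3$, then $K_l=0$ for every $l$ and every position of the points $P_i$.
Hence $Q(l)=Q_0(l)$ for all $l$.
\end{theorem}

\begin{proof}
Suppose that $K_l\ne0$. Then $r_l\ge3$, and we use the notation of \ref{ss:res}. By
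Lemmas \ref{l:rho} and \ref{l:res} we have $\rho=p_f=3$, $r_l=3$, and $s_d\ge-2$ for
all $d\ge0$. So all the inequalities of Lemma \ref{l:sep} are equalities. That is,
for $j<k$ in different blocks, with attached sets $B$ and $B'$,
\begin{gather}
s_j=s_{l-k}=0,\qquad A_j\cup A_k=B\cup B',\qquad |A_j\cup A_k|=s+2,\label{eq:e1}\\
x_i(k)<x_i(j)\iff i\in A_j\setminus A_k.\label{eq:e2}
\end{gather}
Taking $k=l-j_1$ we see that $s_j=0$ for $j=j_1,\,j_2,\,j_3,\,l-j_3,\,l-j_2$. Hence
$|A_{j_2}|=|A_{j_3}|=s$, and $T:=A_{j_2}\cap A_{j_3}$ has $s-2$ elements.

\smallskip
\emph{Step 1. The sets $N_k=A_{j_k}\setminus T$ $(k=1,2,3)$ are pairwise disjoint and
have two elements each.}

Take a non--trivial relation $g_1+g_2+g_3=0$ with $g_k\in V(B_k)$. By
\eqref{eq:merge} no $g_k$ is zero. By \eqref{eq:e1}, an index in
$A_{j_k}\setminus B_k$ lies in both of the other sets $B_{k'}$. Thus $g_k$ vanishes
at $P_i$ for all $i\in A_{j_k}$. For reasons of degree, $g_2$ and $g_3$ have no other
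zeros. A common zero of two of the $g_k$ is a zero of the third, so
$A_{j_1}\cap A_{j_2}$ and $A_{j_1}\cap A_{j_3}$ are contained in $T$. This proves
disjointness. Clearly $|N_2|=|N_3|=2$, and $N_1=A_{j_1}\setminus A_{j_2}$ has two
elements by \eqref{eq:e1}.

\smallskip
\emph{Step 2. Either $j_1=m$, or $W\subset(0,m)$.}

If $s_m>0$, then $s_{d+m}\ge-1$ for all $d\ge0$, so $W\subset(0,m)$. Assume that
$s_m=0$ and $m<j_1$. Then $m\notin\Lambda_l$, so $s_{l-m}<0$ and $|A_m|\ge s+1$. In
particular $|A_m\setminus T|\ge3$. Let $j\in\{j_k,l-j_k\}$. Every
$i\in A_m\setminus A_{j_k}$ satisfies $x_i(j)\le x_i(l)<x_i(m)$, so \eqref{eq:diff}
gives
\begin{equation}\label{eq:jm}
-2\le s_{j-m}\le s_j-|A_m\setminus A_{j_k}|.
\end{equation}
With $j=j_k$ we get $|A_m\setminus A_{j_k}|\le2$. By Step 1, an index outside $T$
lies in at most one of the sets $A_{j_k}$. Hence
$$6\ \ge\ \sum_{k=1}^3|A_m\setminus A_{j_k}|\ \ge\
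2\,|A_m\setminus T|+|(A_m\cap T)\setminus A_{j_1}|\ \ge\ 6 .$$
So $|A_m\setminus A_{j_k}|=2$ for each $k$, and $|A_m\setminus T|=3$. The latter
forces $T\subset A_m$, and then the display gives $T\subset A_{j_1}$. Thus
$|A_{j_1}|=s$, and $s_{l-j_1}=0$ as well. Now \eqref{eq:jm} shows that $j_k-m$ and
$l-j_k-m$ lie in $W$ for $k=1,2,3$. This contradicts Lemma \ref{l:res}(2).

\smallskip
\emph{Step 3. The numbers $j_1-b$ and $j_1-b'$ lie in $W$.}

Let $k\in\{j_3,l-j_3\}$ and $w=k-j_2\in\{b,b'\}$. From \eqref{eq:e2} and Step 1 we get
\begin{align*}
x_i(w)&=x_i(k)-x_i(j_2)\le x_i(l)<x_i(j_1)&&(i\in N_1),\\
x_i(w)&=1+x_i(k)-x_i(j_2)>x_i(k)\ge x_i(j_1)&&(i\in N_2),\\
x_i(w)&=x_i(k)-x_i(j_2)>x_i(l)-x_i(j_2)=x_i(l-j_2)\ge x_i(j_1)&&(i\in N_3).
\end{align*}
Recall that $s_w=-2$ and $s_{j_1}=0$. The first line and \eqref{eq:diff} give
$s_{w-j_1}\le-4$, so $w<j_1$. The other two lines give $s_{j_1-w}\le2-4=-2$.

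\smallskip
\emph{Step 4. We have $a\equiv b\equiv b'$ and $j_1-b\equiv c$.}

First we check that $b+b'\not\equiv0$. If $W\subset(0,m)$, then $0<b+b'<c<m$. If
$j_1=m$, then $0<b+b'<2m$ by Step 3, while $b+b'=m$ would give $c=j_2\in\cS$.
Therefore $a$ is congruent to none of $c,\ a+b,\ a+b'$. Since $\rho=3$, Lemma
\ref{l:res}(1) gives $a\equiv b\equiv b'$. So the classes meeting $W$ are those of
$b$, $2b$ and $3b\equiv c$.

If $j_1=m$, then $j_1-b\equiv-b$. This is congruent neither to $b$ nor to $2b$,
because $2b,3b\not\equiv0$. So it is congruent to $c$ by Step 3. If $W\subset(0,m)$,
then $a=b=b'$ and $W=\{b,2b,3b\}$. As $j_1\ge m>3b$, Step 3 gives $j_1-b=3b=c$.

\smallskip
\emph{Step 5. The contradiction.}

Fix $i\in N_3$ and put $y(d)=x_i(d)-d\,x_i(j_1)/j_1$. We claim that $y$ takes equal
values on congruent elements of $W$. This is trivial if $W\subset(0,m)$. Let $j_1=m$.
As $s_{d+m}\ge s_d$, it is enough to compare two elements $w$ and $w+m$ of $W$. Here
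$s_{w+m}=s_w+s_m$, so $x_i(w+m)=x_i(w)+x_i(m)$ by \eqref{eq:diff}. The claim follows.

By Step 4, $y(a)=y(b)=y(b')=:y_0$ and $y(c)=y(j_1-b)$. By \eqref{eq:e2},
\begin{align*}
x_i(a)&=x_i(j_2)-x_i(j_1),& x_i(b')&=1+x_i(l-j_2)-x_i(j_3),\\
x_i(b)&=x_i(j_3)-x_i(j_2),& x_i(c)&=x_i(l-j_2)-x_i(j_1).
\end{align*}
Hence $y(c)=3y_0-1$. In Step 3 we saw that $x_i(b)>x_i(j_1)$. So
$x_i(j_1-b)=1+x_i(j_1)-x_i(b)$, that is, $y(j_1-b)=1-y_0$. Therefore $y_0=1/2$, and
$$1=y(a)+y(b)\le x_i(a)+x_i(b)=x_i(j_3)-x_i(j_1)<1 .$$
This contradiction ends the proof.
\end{proof}

\section{Graphs for which $\PX(t)$ is not topological}

\subsection{Two exact criteria}

\begin{proposition}\label{p:exact}
\begin{enumerate}
\item If $s_l=2$, then $Q(l)$ is topological if and only if $r_l\le2$.
\item Assume that $r_l=3$, and let $T$ be the set of indices lying in at least two of
$B_1,B_2,B_3$. Then $Q(l)$ is topological if and only if $|B_k\cup T|>s_l$ for some
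$k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The case $r_l\le2$ is Proposition \ref{p:formula}. If $r_l\ge3$, the $B_k$ are
disjoint pairs by \eqref{eq:B}. For general points the quadrics $f_{B_k}$ span $V$,
so $Q(l)=0$. If every pair has the form $\{p,-p\}$ in a fixed affine coordinate, they
span $\langle\xi^2,\eta^2\rangle$, so $Q(l)=1$.

(2) The three components of an element of $K_l$ are divisible by $f_T$. If
$|B_k\cup T|>s$, the $k$-th one vanishes, and $K_l=0$ by \eqref{eq:merge}.

Otherwise put $s'=s-|T|$ and $f_k=f_{B_k\setminus T}$, with degrees
$n_1\le n_2\le n_3\le s'$. Since $T\subset B_1\cup B_2$, we have $n_1+n_2\ge s'+2$.
Division by $f_T$ identifies $K_l$ with the syzygies of $f_1,f_2,f_3$ in degree $s'$.
Hence $Q(l)$ differs by a constant from
$\mu=\dim(\C[\xi,\eta]/(f_1,f_2,f_3))_{s'}$. As the points vary we obtain, up to
scalars, all triples of forms of these degrees with reduced product.

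For general binary forms the Hilbert series of the quotient is
$\prod_k(1-t^{n_k})/(1-t)^2$, truncated at its first non--positive coefficient
\cite{Fr}. So in general $\mu\le\max(0,\mu_0)$, where
$\mu_0=s'+1-\sum_k(s'+1-n_k)$. On the other hand, by Bertini's theorem we may take
for $f_3$ a general member of the base point free system $(f_1,f_2)_{n_3}$. Then
$\mu=n_1+n_2-s'-1=\mu_0+(s'+1-n_3)$, which exceeds both $0$ and $\mu_0$.
\end{proof}

Combining this with Theorems \ref{th:A} and \ref{th:D} we get:

\begin{corollary}\label{cor:iff}
If $\co<3\max_i\alpha/\cha_i$ (for example, if $\co=2$), then $\PX$ is topological if
and only if $r_l\le2$ for all $l$. If $m\le4$, then $\PX$ is topological if and only
if every $l$ with $r_l=3$ satisfies the condition of Proposition \ref{p:exact}(2).
\end{corollary}

Only finitely many degrees have to be tested. Indeed $A_\alpha=\emptyset$, so $r_l=1$
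and $Q(l)=0$ as soon as $0<l-\alpha\in\cS$.

\subsection{The sharpness of Theorem 1}\label{ss:ex}
Each graph below has three pairs of equal legs, and a degree $l$ with $s_l=2$ in
which $B_1,B_2,B_3$ are these pairs. By Proposition \ref{p:exact}(1) its embedding
dimension is not topological.

\begin{example}
For $\Sf=(2,(2,2,3,3,7,7),(1,1,1,1,1,1))$ and $l=42$ this is the example of
\cite[\S8]{NO}. Here $\co=2$, $\cha_i=\alpha$ for all $i$, and $\nu^*=\nu=6$. So (A)
and (B) are sharp.
\end{example}

\begin{example}
Let $\Sf=(4,(6,6,5,5,5,5),(5,5,2,2,3,3))$. Then
$$s_d=2\big(\fl{d/6}+\fl{3d/5}+\fl{2d/5}-d\big),$$
which is $2\fl{d/6}$ if $5\mid d$, and $2\fl{d/6}-2$ otherwise. So $s_d=-2$ for
$1\le d\le4$, and $s_d\ge0$ for $d\ge5$. Hence $p_f=p_g=4$. For $l=14$ we have $s_l=2$
and $\Lambda_l=\{5,6,7,8,9\}$, with
$$A_5=\{1,2\},\qquad A_6=\{3,4\},\qquad A_7=\{5,6\}.$$
So (C) is sharp, even if $p_f$ is replaced by $p_g$.
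\end{example}

\begin{example}
Let $\Sf=(4,(13,13,7,7,2,2),(9,9,5,5,1,1))$. Then
$$s_d=2\big(\fl{4d/13}+\fl{2d/7}+\fl{d/2}-d\big)$$
and $m=4$. For $l=20$ we have $s_l=2$ and $\Lambda_l=\{4,7,8,10,12,13,16\}$, with
$$A_4=A_8=\{1,2\},\qquad A_{10}=\{3,4\},\qquad A_7=\{5,6\}.$$
So (D) is sharp. This completes the proof of Theorem 1.
\end{example}

\section{Universality of the jump loci}

\subsection{A realization theorem}

\begin{theorem}\label{th:real}
Let $n,h\ge1$, and let $F_0,\dots,F_h$ be subsets of $\{1,\dots,n\}$, all of the same
cardinality $s$. There are Seifert invariants with $\nu\ge n$ legs and a degree $l$
such that $Q(d)$ is topological for all $d\ne l$, while
$$Q(l)=s+1-\dim\langle f_{F_0},\dots,f_{F_h}\rangle$$
for every position of the points. They can be computed in time polynomial in $n$ and
$h$.
\end{theorem}

We use three families of legs. The first produces the sets $F_k$, the second removes
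unwanted elements from $\cS\cap[1,l]$, and the third makes $s_d$ large for $d>l$. The
idea of cutting down $\cS$ by many copies of two--legged graphs appears in the work
of Baja, L\'aszl\'o and Nagy \cite{BLN}.

\begin{proof}
For $1\le k\le h$ put $q_k=1+2(10h+k)\,h!$, and let $q=q_1$. These numbers are odd.
They are pairwise coprime, since a common prime factor of two of them would divide
$2\,h!$. Moreover $20h<q\le q_k\le1.1\,q$. Set
$$M=\prod_kq_k,\qquad u_k=M/q_k,\qquad l=2M,\qquad
\Sigma=\{M\}\cup\{M\pm u_k\mid 1\le k\le h\}.$$
By the Chinese remainder theorem every integer has a unique expression
\begin{equation}\label{eq:nf}
d=tM+\sum_kc_ku_k,\qquad t,c_k\in\Z,\quad|c_k|<q_k/2 .
\end{equation}
Choose $\vartheta_k\in q_k^{-1}\Z\cap(0,1)$ with $u_k\vartheta_k\equiv1/q_k\pmod\Z$.
Then $d\vartheta_k\equiv c_k/q_k\pmod\Z$.

\smallskip
\emph{The first family.} Let $\epsilon_{ki}$ be $1$ if $i\in F_k$ and $0$ otherwise.
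For $1\le i\le n$ take a leg of slope
$$\theta_i=\frac{1+2\epsilon_{0i}}{4M}
+\sum_{k=1}^h\frac{q_k-1}{2}\,(\epsilon_{ki}-\epsilon_{0i})\,\vartheta_k .$$
As all $|F_k|$ equal $s$, the sum of these slopes is $(n+2s)/(4M)$. One computes
\begin{equation}\label{eq:vis}
\begin{gathered}
x_i(l)=\frac12,\qquad x_i(M)=\frac{1+2\epsilon_{0i}}4,\\
x_i(M\pm u_k)=\frac{1+2\epsilon_{ki}}4\pm\frac{1+4\epsilon_{0i}-2\epsilon_{ki}}{4q_k},
\end{gathered}
\end{equation}
where the last fraction has absolute value less than $1/4$. The contribution of this
family to $s_d$ is $d(n+2s)/(4M)-\sum_{i\le n}x_i(d)$. By \eqref{eq:vis} it is $0$
for $d\in\Sigma$ and $s$ for $d=l$. It is at most $3n/2$ for all $0<d\le l$.

\smallskip
\emph{The second family.} Let $\delta=11/(10qM)$. For each sum
$\vartheta=\sum_{k\in I}\pm\vartheta_k$ with $1\le|I|\le3$, take $2n$ legs of slope
$\delta+\vartheta$ and $2n$ legs of slope $\delta-\vartheta$. Write $\|\cdot\|$ for
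the distance to the nearest integer. For $0<d\le l$ we have $d\delta<1/2$, so
$\fl{d\delta+d\vartheta}+\fl{d\delta-d\vartheta}$ equals $0$ if
\begin{equation}\label{eq:cut}
\|d\vartheta\|\le d\delta,
\end{equation}
and $-1$ otherwise. For $d\in\Sigma\cup\{l\}$ we have
$\|d\vartheta\|\le1/q\le d\delta$, so there this family contributes $0$.

\smallskip
\emph{The third family.} If $\nu_0$ is the number of legs chosen so far, take $2\nu_0$
more legs of slope $1/(l+1)$. They contribute $0$ to $s_d$ for $0<d\le l$.

\smallskip
None of the slopes is an integer: for the first two families this is seen after
multiplication by $M$. Each family has positive sum. So by \ref{ss:slopes} we have
defined Seifert invariants. There are $O(nh^3)$ legs, and all the numbers involved
have polynomial binary length. We have $s_d=0$ on $\Sigma$, and $s_l=s$. For $d>0$ the
first two families contribute more than $-\nu_0$ to $s_d$. Therefore
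\begin{equation}\label{eq:big}
s_d>-\nu_0\quad(d>0),\qquad s_d>\nu_0\quad(d>l).
\end{equation}

\emph{Claim. Every $d\in\cS$ with $0<d\le l$ is a sum of one or two elements of
$\Sigma$.}

Since $2n>3n/2$, such a $d$ satisfies \eqref{eq:cut} for every $\vartheta$. Write $d$
as in \eqref{eq:nf}. Taking $\vartheta=\vartheta_k$ we get
$|c_k|\le q_kd\delta\le2.42$, so $|c_k|\le2$. Thus $|d/M-t|\le2h/q<0.1$, and
$0\le t\le2$. For $|I|\le3$ we have $\sum_{k\in I}|c_k|/q_k\le6/q<1/2$. So
\eqref{eq:cut}, with suitable signs, gives
$$\sum_{k\in I}|c_k|\le1.1\,q\,d\delta=1.21\,d/M<1.21\,(t+0.1)<t+1 .$$
Hence at most two of the $c_k$ are non--zero, and $\sum_k|c_k|\le t$. So $d$ is a sum
of $t$ elements of $\Sigma$, and the claim follows.

Note that $4<q_k/2$. So if an integer is written as a sum of at most four elements of
$\Sigma$, then collecting terms gives its expression \eqref{eq:nf}, with $t$ equal to
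the number of summands.

\smallskip
\emph{The degree $l$.} By the claim and the last remark, $\Lambda_l=\Sigma$. By
\eqref{eq:vis}, $A_M\supset F_0$ and $A_{M\pm u_k}\supset F_k$. These are equalities
by \eqref{eq:A}. Now \eqref{eq:Q} gives the formula for $Q(l)$.

\smallskip
\emph{The degrees $d\ne l$.} By Proposition \ref{p:formula} it suffices to show that
$r_d\le2$. If $j<k$ are in $\Lambda_d$ and $d-k>l$, then $s_j+s_{k-j}+s_{d-k}>0$ by
\eqref{eq:big}. By Lemma \ref{l:sep} and the symmetry $j\mapsto d-j$, all
$j\in\Lambda_d$ with $\max(j,d-j)>l$ therefore lie in one block.

Any other $j\in\Lambda_d$ gives, by the claim, an expression of $d=j+(d-j)$ as a sum
of at most four elements of $\Sigma$. We exhibit $j_0\in\Sigma$, depending only on
$d$, such that $j-j_0\in\cS$ after possibly replacing $j$ by $d-j$. Then
$j_0\in\Lambda_d$, and Lemma \ref{l:sep} puts $j$ in the block of $j_0$. This will
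finish the proof.

If some $c_k\ne0$ in \eqref{eq:nf}, fix such a $k$ and take
$j_0=M+\operatorname{sign}(c_k)u_k$; it must be one of the summands. Otherwise $d=3M$
or $d=4M$, and we take $j_0=M$. If $d=4M$, then $j=2M$. If $d=3M$, we may assume that
$d-j\in\Sigma$, and then $j-M=l-(d-j)\in\Sigma$.
\end{proof}

\subsection{Liftings}
Let $n\ge3$, and let $\cT$ be a family of three--element subsets of $\{1,\dots,n\}$.
Choose an affine coordinate $z$ on $\P^1$ in which $P_1,\dots,P_n$ have finite
coordinates $p_i$. A \emph{lifting} is a vector $y\in\C^n$ such that for each triple
of $\cT$ the corresponding three points $(p_i,y_i)\in\C^2$ are collinear; cf.
\cite{Wh,CMM}. The liftings form a vector space $L$, which contains $(1,\dots,1)$ and
$(p_1,\dots,p_n)$.

\begin{lemma}\label{l:lift}
Let $F$ run over the complements of the triples of $\cT$. Then the span of the forms
$f_F$ has codimension $\dim L-2$ in $\C[\xi,\eta]_{n-3}$.
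\end{lemma}

\begin{proof}
Identify the forms with polynomials in $z$ of degree at most $n-3$. Put
$g=\prod_{i\le n}(z-p_i)$ and $\phi_y(f)=\sum_iy_if(p_i)/g'(p_i)$. The map
$y\mapsto\phi_y$ from $\C^n$ to the dual of $\C[\xi,\eta]_{n-3}$ is onto, so its kernel
has dimension two. If $F$ is the complement of $\{i,j,k\}$, then up to a non--zero
factor
$$\phi_y(f_F)=\frac{y_i}{(p_i-p_j)(p_i-p_k)}+\frac{y_j}{(p_j-p_i)(p_j-p_k)}
+\frac{y_k}{(p_k-p_i)(p_k-p_j)} .$$
This vanishes exactly when the three lifted points are collinear. So $L$ is the
preimage of the annihilator of the span.
\end{proof}

\subsection{The proof of Theorem 2}
We encode $Y$ in a family of triples. The method goes back to von Staudt, and the use
of free parameters to keep the points apart is familiar from \cite{Mn,LV}. We give the
details, because here only collinearity and the distinctness of points can be
prescribed.

\smallskip
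\emph{(a) The equations.} By introducing variables for intermediate results, we may
assume that $Y$ is defined by a non--empty system of equations of the forms
$v_i+v_j=v_k$, \ $v_iv_j=v_k$ and $v_i=1$. Add a free variable $\tau$ and put
$w_i=v_i+\tau$. The equations become
$$w_i+w_j=w_k+\tau,\qquad w_iw_j+\tau^2+\tau=\tau w_i+\tau w_j+w_k,\qquad w_i=\tau+1 .$$
Again name all the intermediate results, using one variable for the two sides of each
equation. We obtain a system of equations $z_a+z_b=z_c$ and $z_az_b=z_c$ in variables
$z_1,z_2,\dots$ and the constant $z_0=1$, where $z_0$ occurs in no product. Its
solution set is $Y\times\C$. Over a fixed point of $Y$, every $z_a$ with $a\ge1$ is a
non--constant polynomial in $\tau$, because all the leading coefficients are positive
integers. So for general $\tau$ none of them equals $0$ or $1$.

\smallskip
\emph{(b) The triples.} Begin with three labels $O,O_x,O_y$. For each index $a\ge0$
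add labels $H_a,D_a$ and the triples $\{O,O_y,H_a\}$ and $\{H_a,O_x,D_a\}$. To add a
label $R$ \emph{over $z_a$} means to add it together with the triple $\{O_y,D_a,R\}$.
For each equation add new labels $R_0,U,U'$ and the triples $\{O,O_y,R_0\}$,
$\{O_x,O_y,U\}$, $\{O_x,O_y,U'\}$. Then continue as follows.
\begin{itemize}
\item For $z_a+z_b=z_c$, add $R_1,R_2,R_3$ over $z_a,z_b,z_c$, and the triples
$$\{R_0,R_1,U\},\quad\{R_2,R_3,U\},\quad\{R_0,R_2,U'\},\quad\{R_1,R_3,U'\}.$$
\item For $z_az_b=z_c$, add $R_1,R_2,R_3,R_4$ over $z_0,z_a,z_b,z_c$, and the triples
$$\{R_0,R_1,R_3\},\ \{R_0,R_2,R_4\},\ \{R_0,R_1,U\},\ \{R_1,R_2,U'\},\ \{R_3,R_4,U'\}.$$
\end{itemize}
Let $n$ be the number of labels and $\cT$ the family of triples. They are obtained in
polynomial time.

\smallskip
\emph{(c) Planar realizations.} A \emph{realization} assigns pairwise distinct points
of $\P^2\supset\C^2$ to the labels, so that the triples of $\cT$ are collinear. We
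also require that $O$ is the origin and that $O_x,O_y$ are the points at infinity of
the two axes. Let $\cR$ be the variety of realizations.

In a realization the points $U,U'$ are at infinity, while all $H_a,D_a,R_k$ are
finite. Let $\lambda$ be the abscissa of $D_0$. It is non--zero, since $D_0\ne H_0$.
Define $z_a$ by letting $\lambda z_a$ be the abscissa of $D_a$. Every point over $z_a$
has this abscissa. As $U\ne U'$, the points $R_0,R_1,R_2$ of an equation are not
collinear. So for a sum the triples say that $R_3=R_1+R_2-R_0$. For a product they say
that
$$R_3-R_0=z_b(R_1-R_0),\qquad R_4-R_0=z_b(R_2-R_0).$$
Comparing abscissae we see that $(z_a)$ solves the system of (a).

Conversely, take a solution $(z_a)$, a number $\lambda$, and arbitrary ordinates for
the points $H_a$ and for the points $R_0,R_1,R_2$ of each equation. The formulae above
determine all the finite points. When these are distinct they determine the points
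$U,U'$, and all the triples are collinear. Distinctness is an open condition. Hence
$\cR$ is isomorphic to an open subset of $Y\times\C^{k'}$ for some $k'$.

This subset projects onto $Y$. Indeed, over a given point of $Y$ choose $\tau$ as in
(a), and $\lambda\ne0$. The ordinates of the finite points other than $O$ are non--zero
linear forms in the free ordinates. These forms are pairwise distinct, except for the
pairs $H_a,D_a$, which have different abscissae. Likewise the slopes of the directions
$U,U'$ are finite, and they are pairwise distinct non--zero linear forms in the free
ordinates. So general ordinates give a realization.

Let $\cR^\circ\subset\cR$ be the open subset where $C=(1,1)$ lies on no line joining
two of the points. Rescaling the two axes does not change the $z_a$, and a general
rescaling moves a given realization into $\cR^\circ$. So $\cR^\circ$ still projects
onto $Y$.

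\smallskip
\emph{(d) Projection to the line.} Each label after the first three was introduced in
a triple with two earlier ones. Hence, for any distinct $p_1,\dots,p_n$, a lifting is
determined by its values at $O,O_x,O_y$. Thus $\dim L\in\{2,3\}$. Let
$\Delta_0\subset\cM_{0,n}$ be the closed set where $\dim L=3$. We claim that projection
from $C$ is an isomorphism $\cR^\circ\to\Delta_0$.

Take a point of $\cR^\circ$ whose projection is $(p_i)$. Choose homogeneous coordinates
in which $C=(0:1:0)$ and the points are $(p_i:y_i:1)$. Then $y$ is a lifting in which
$O,O_x,O_y$ are not collinear, so $(p_i)\in\Delta_0$.

Conversely, let $(p_i)\in\Delta_0$. There is a unique lifting with values $1,0,0$ at
$O,O_x,O_y$, and it depends regularly on the $p_i$. The lifts of $O,O_x,O_y$ and the
point $(0:1:0)$ form a projective frame. Moving this frame to the standard one
$O,O_x,O_y,C$ gives a point of $\cR^\circ$. Any other lifting with $O,O_x,O_y$
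non--collinear has the form $(c_1y_i+c_2p_i+c_3)_i$ with $c_1\ne0$, and so gives the
same point. Thus the two constructions are mutually inverse morphisms, which proves the
claim.

Moreover $\Delta_0\ne\cM_{0,n}$. Indeed, start from a point of $\Delta_0$ and move only
the coordinate of one label $U$. This label is not used to determine the lifts of the
others, so these lifts do not move. The lift of $U$ would have to remain the
intersection of the distinct lines $O_xO_y$ and $R_0R_1$. Hence we leave $\Delta_0$.

\smallskip
\emph{(e) Conclusion.} Apply Theorem \ref{th:real} to the complements of the triples of
$\cT$, and let $\Delta$ be the preimage of $\Delta_0$ under the forgetful map
$\cM_{0,\nu}\to\cM_{0,n}$. By Lemma \ref{l:lift}, $Q(l)$ is $1$ on $\Delta$ and $0$
elsewhere. All the other $Q(d)$ are constant. This gives (1). Finally, $\cM_{0,\nu}$ is
an open subset of $\cM_{0,n}\times\C^{\nu-n}$ which projects onto $\cM_{0,n}$. So (2)
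follows from (c) and (d). \qed

\end{document}
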